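\documentclass[final]{siamltex}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{remark}{Remark}
\newtheorem{assum}{Assumption}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\mdiv}{div}

\begin{document}

\title{A Short Proof of Uniqueness in Interior Inverse Electromagnetic Scattering for a Penetrable Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a cavity in an anisotropic inhomogeneous medium from electric dipoles and receivers placed on a sphere inside it. Zeng and Meng stated that these data determine the cavity, and argued by means of an exterior transmission problem. We give a short proof that needs no auxiliary well-posedness theorem, no regularity up to the interface and no reciprocity relation. We rescale the scattered field at a boundary point, take a weak limit, and obtain a contradiction from the orthogonality of curl-free and divergence-free fields. The proof also removes their contrast condition on the permeability. We then shorten the proof of their theorem on the linear sampling method.
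\end{abstract}

\section{Introduction}\label{Introduction}
Testing a hollow structure from within leads to an inverse scattering problem whose sources and receivers lie inside the unknown domain. For Maxwell's equations, perfectly conducting cavities were treated in \cite{ZCS}. Penetrable cavities were treated in \cite{CCM} for acoustic waves and by Zeng and Meng \cite{ZM} for electromagnetic waves. The paper \cite{ZM} has two main results, a uniqueness theorem and a theorem on the linear sampling method. We prove both without using any result of that paper.

Our first and principal goal is uniqueness. As in earlier proofs, we move a point source towards the boundary, following Isakov \cite{Is} and Kirsch and Kress \cite{KK}. The difficulty is to show that the scattered field must then become singular. One known route passes through a well-posed auxiliary transmission problem \cite{Ha,CC,CCM,ZM}. In \cite{ZM} this involves Calder\'on operators, T-coercivity at an imaginary wave number, piecewise $H^1$ regularity and a compactness lemma. The localized version for isotropic media in \cite{YZZ} uses a transmission problem in a small domain and $L^p$ estimates obtained from integral equations. Another route isolates the leading singular term and estimates the remainder \cite{Po,LHXZ,WY}. Closest to our argument are Alessandrini and Di Cristo \cite{AD}, who compare with a half-space fundamental solution of the conductivity equation, and Kar and Sini \cite[Section 6]{KS}, who use a static transmission problem for bianisotropic scatterers.

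Thus the idea of a static half-space model is not new. The simplification is that we neither solve the model problem nor estimate a remainder. The basic estimate for the direct problem already bounds the rescaled scattered fields in $L^2$, and a weak limit carries all the information we need.

Our second goal is the linear sampling theorem. Here we keep the usual outline, but analyticity in the sampling point replaces the study of the adjoint, the injectivity and the range of the near field operator.

We now describe the setting, which is that of \cite{ZM}. Let $D$ and $D_1$ be bounded connected open subsets of $\R^3$ with $C^2$ boundaries and $\overline D\subset D_1$. The cavity is $D$, and the inhomogeneous medium fills $M:=D_1\setminus\overline D$. The relative permittivity $N$ and the inverse relative permeability $A$ are real, symmetric, uniformly positive definite matrices. They are $C^1$ on $\overline M$ and equal to $I$ elsewhere. In particular, their values on $\partial D$ are the limits from $M$. Fix a wave number $k>0$. A dipole at $y\in D$ with polarization $p\in\R^3$ emits the field $G(\cdot,y)p$, where
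\[
G(x,y)p=\frac ik\,(k^2+\nabla_x\mdiv_x)\big(\Phi(x,y)p\big),\qquad
\Phi(x,y)=\frac{e^{ik|x-y|}}{4\pi|x-y|},\qquad x\ne y.
\]
An incident field $f$ on $M$ produces the scattered field $u$ given by
\begin{gather}
\curl\big(A\curl u+(A-I)\curl f\big)=k^2\big(Nu+(N-I)f\big)\quad\mbox{in }\R^3,\label{Direct}\\
\lim_{|x|\to\infty}\big(\curl u\times x-ik|x|u\big)=0.\label{Radiation}
\end{gather}
Terms containing $f$ are zero outside $M$, and fields satisfying \eqref{Radiation} uniformly in all directions are called radiating. We write $E^s(\cdot,y,p)$ for the solution with $f=G(\cdot,y)p$. Let $C$ be an open ball with $\overline C\subset D$, and let $\Sigma=\partial C$. The {\bf inverse problem} reads:

\medskip
{\it Find $D$ from the values $E^s(x,y,p)$, $x,y\in\Sigma$, $p\in\R^3$, without knowing $A$ or $N$.}
\medskip

Section \ref{Preliminary} continues the data from $\Sigma$ into the cavity. Section \ref{HalfSpace} shows that a certain half-space problem has no solution, and Section \ref{Uniqueness} deduces uniqueness. Section \ref{LSM} treats the linear sampling method, and Section \ref{Summary} is a summary. The standard well-posedness of the direct problem is proved in the Appendix. Uniqueness for the direct problem is the only result beyond textbook material that we quote.

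\section{Preliminary results}\label{Preliminary}
As usual, $H(\curl,\Omega)$ is the Hilbert space of fields $u\in L^2(\Omega)^3$ with $\curl u\in L^2(\Omega)^3$, and $\nu$ is the outward unit normal. We put $X:=H(\curl,M)$ and fix a ball $B_R\supset\overline{D_1}$. The constant $c$ may change from line to line.

\subsection{Well-posedness of the direct problem}
The following standard fact makes the data well defined. Its proof is in Section \ref{Appendix}.

\begin{lemma}\label{Forward}
For each $f\in X$, problem \eqref{Direct}--\eqref{Radiation} has exactly one solution $u=Kf\in H_{loc}(\curl,\R^3)$, and $\|Kf\|_{H(\curl,B_R)}\le c\|f\|_X$.
\end{lemma}

Call $u$ a {\it free field} in an open set if $\curl^2u=k^2u$ there. A free field is divergence-free, so its components solve the Helmholtz equation and are real analytic. Since $Kf$ is a free field in $D$, the interior estimate for the Helmholtz equation gives
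\begin{equation}\label{Interior}
\sup_{D'}|Kf|\le c_{D'}\|f\|_X\qquad\mbox{for every compact }D'\subset D.
\end{equation}
The map $y\mapsto G(\cdot,y)p$ is smooth from $D$ to $X$. Hence
\begin{equation}\label{Bounded}
\sup_{x,y\in D'}|E^s(x,y,p)|<\infty\qquad\mbox{for every compact }D'\subset D.
\end{equation}

\subsection{Maxwell eigenvalues and continuation of the data}
As in \cite{ZM}, we assume throughout that $k^2$ is not a {\bf Maxwell eigenvalue} for $C$. This means that zero is the only free field in $H(\curl,C)$ with $\nu\times u=0$ on $\Sigma$. By analyticity, for every connected open set $\Omega\supset\overline C$,
\begin{equation}\label{UC}
u\mbox{ a free field in }\Omega,\quad \nu\times u=0\mbox{ on }\Sigma
\quad\Longrightarrow\quad u=0\mbox{ in }\Omega.
\end{equation}
This principle also applies in the source variable. (Analytic dependence on the source is used in \cite{KS} as well.) For a bounded linear functional $\ell$ on $X$, define a field $F_\ell$ in $D$ by
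\begin{equation}\label{Fell}
p\cdot F_\ell(y)=\ell\big(G(\cdot,y)p\big)\qquad\mbox{for all }p.
\end{equation}
Since $G(x,y)^\top=G(y,x)$, each row of $G(x,y)$ is a free field in $y\ne x$. Derivatives in $y$ commute with $\ell$, so $F_\ell$ is a free field in $D$.

From now on a tilde refers to a second configuration $(\widetilde D,\widetilde D_1,\widetilde A,\widetilde N)$ with the same $k$ and $C$.

\begin{lemma}\label{Continuation}
Let $\Omega$ be the component of $D\cap\widetilde D$ containing $\overline C$. If $E^s(x,y,p)=\widetilde E^s(x,y,p)$ for all $x,y\in\Sigma$ and $p\in\R^3$, then the same holds for all $x,y\in\Omega$.
\end{lemma}
\begin{proof}
By \eqref{UC}, equality holds for $x\in\Omega$ and $y\in\Sigma$. Fix $x\in\Omega$ and $q\in\R^3$. The functionals $\ell(f)=q\cdot(Kf)(x)$ on $X$ and $\tilde\ell(f)=q\cdot(\widetilde Kf)(x)$ on $\widetilde X$ are bounded by \eqref{Interior}, and
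\[
p\cdot(F_\ell-F_{\tilde\ell})(y)=q\cdot(E^s-\widetilde E^s)(x,y,p).
\]
So the free field $F_\ell-F_{\tilde\ell}$ vanishes on $\Sigma$, and by \eqref{UC} it vanishes in $\Omega$.
\end{proof}

\section{The half-space transmission problem}\label{HalfSpace}
Fix a unit vector $\nu$ and $p\in\R^3\setminus\{0\}$. Let $\Pi=\{x:x\cdot\nu>0\}$, and let $v$ be the field of a static dipole at $-\nu$:
\begin{equation}\label{Static}
v=\nabla\mdiv(\phi p)=\curl^2(\phi p),\qquad \phi(x)=\frac1{4\pi|x+\nu|},\qquad x\ne-\nu.
\end{equation}
The two expressions agree because $\phi$ is harmonic. The field $v$ is real and is $O(|x|^{-3})$ at infinity. It is not identically zero in $\Pi$, since $4\pi v(0)=3(p\cdot\nu)\nu-p\ne0$. The next lemma says that a dielectric half-space must reflect this field.

\begin{lemma}\label{Reflection}
Let $N_0$ be a real symmetric positive definite matrix such that $Q:=N_0-I$ is positive or negative definite. There is no $u\in L^2(\Pi)^3$ such that $u$ and $\sigma:=N_0u+Qv$, both extended by zero outside $\Pi$, satisfy
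\[
\curl u=0,\qquad\mdiv\sigma=0\qquad\mbox{in }\R^3.
\]
\end{lemma}
\begin{proof}
Suppose that $u$ exists. Taking real parts, we may assume that it is real. Choose a real $\phi^*\in C^\infty(\R^3)$ equal to $\phi$ for $|x+\nu|\ge1/2$. By \eqref{Static}, $v|_\Pi$ has the curl-free extension $\nabla\mdiv(\phi^*p)$ and the divergence-free extension $\curl^2(\phi^*p)$, both in $L^2(\R^3)^3$. By Plancherel's theorem, curl-free and divergence-free fields are orthogonal in $L^2(\R^3)^3$. Therefore, in the inner product of $L^2(\Pi)^3$,
\[
(\sigma,u)=(\sigma,v)=(u,v)=0.
\]
Since $\sigma=u+Q(u+v)=N_0u+Qv$, it follows that
\begin{align}
0&=(\sigma,u+v)=(u,u)+\big(Q(u+v),u+v\big),\label{Plus}\\
0&=(\sigma,u-v)=(N_0u,u)-(Qv,v).\label{Minus}
\end{align}
If $Q>0$, then \eqref{Plus} gives $u=0$ and $u+v=0$. If $Q<0$, then \eqref{Minus} gives $v=0$. In both cases $v=0$ in $\Pi$, a contradiction.
\end{proof}

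Identities \eqref{Plus}--\eqref{Minus} are versions of the energy identities familiar from size estimates for inclusions \cite{KSS,Ik}.

\section{Uniqueness of the inverse problem}\label{Uniqueness}
By \eqref{Bounded}, the scattered field is bounded while source and receiver stay near an interior point of the cavity. We show that this fails near a boundary point.

\subsection{Blow-up at the boundary}

\begin{lemma}\label{Blowup}
Let $x^*\in\partial D$, and suppose that $N(x^*)-I$ is positive or negative definite. Then for every $p\in\R^3\setminus\{0\}$ and every neighborhood $U$ of $x^*$,
\[
\sup_{x,y\in D\cap U}|E^s(x,y,p)|=\infty.
\]
\end{lemma}
\begin{proof}
Suppose that the supremum is finite. We construct a field forbidden by Lemma \ref{Reflection}, with $\nu=\nu(x^*)$ and $N_0=N(x^*)$. For small $t>0$ put $y_t=x^*-t\nu$ and
\[
u_t(x)=-ikt^3E^s(x^*+tx,y_t,p),\qquad
v_t(x)=-ikt^3G(x^*+tx,y_t)p,\qquad
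N_t(x)=N(x^*+tx).
\]
We consider these on the balls $\Omega_t=(B_R-x^*)/t$, which exhaust $\R^3$ as $t\to0$. Because $\partial D$ is $C^1$, the map $x\mapsto x^*+tx$ sends any given compact subset of $\Pi$ into $M$, and any given compact subset of $\R^3\setminus\overline\Pi$ into $D\cap U$, once $t$ is small. In particular the ball $|x-y_t|\le t/2$ lies in $D\cap U$.

\textit{Step 1: a curl-free limit.} We have $\curl_x(G(x,y)p)=ik\nabla_x\Phi(x,y)\times p$. So $G(x,y)p$ and its curl are both bounded by $c|x-y|^{-3}$ for $x,y\in B_R$, and
\[
\|G(\cdot,y_t)p\|_X^2\le c\int_{|x-y_t|>t/2}|x-y_t|^{-6}\,dx\le ct^{-3}.
\]
Lemma \ref{Forward} and a change of variables give
\[
\|u_t\|_{L^2(\Omega_t)}\le c,\qquad\|\curl u_t\|_{L^2(\Omega_t)}\le ct.
\]
Hence, along a sequence $t\to0$, the fields $1_{\Omega_t}u_t$ converge weakly in $L^2(\R^3)^3$ to a field $u$ with $\curl u=0$ in $\R^3$. By our supposition, $|u_t|\le ct^3$ on each compact subset of $\R^3\setminus\overline\Pi$ for small $t$. Thus $u=0$ outside $\Pi$.

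\textit{Step 2: the divergence equation.} The right side of \eqref{Direct} is a curl, so it is divergence-free. For $\psi\in C_0^\infty(\R^3)$ and small $t$, this gives
\begin{equation}\label{Weak}
\int_{\R^3}u_t\cdot N_t\nabla\psi\,dx+\int_{|x+\nu|>1/2}(N_t-I)v_t\cdot\nabla\psi\,dx=0.
\end{equation}
The matrices $N_t$ are uniformly bounded. They tend pointwise to $N_0$ in $\Pi$ and to $I$ outside $\overline\Pi$, so $N_t\nabla\psi$ converges strongly in $L^2$. Moreover,
\[
v_t=(k^2t^2+\nabla\mdiv)\big(e^{ikt|x+\nu|}\phi p\big)\longrightarrow v
\qquad\mbox{locally uniformly in }\R^3\setminus\{-\nu\}.
\]
We can therefore pass to the limit in \eqref{Weak} and obtain
\[
\int_\Pi\big(N_0u+(N_0-I)v\big)\cdot\nabla\psi\,dx=0\qquad\mbox{for all }\psi\in C_0^\infty(\R^3).
\]
Together with Step 1, this contradicts Lemma \ref{Reflection}.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{Main}
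Suppose that $k^2$ is not a Maxwell eigenvalue for $C$. Suppose that $N-I$ is positive or negative definite at each point of $\partial D$, and likewise $\widetilde N-I$ at each point of $\partial\widetilde D$. If
\[
E^s(x,y,p)=\widetilde E^s(x,y,p)\qquad\mbox{for all }x,y\in\Sigma,\ p\in\R^3,
\]
then $D=\widetilde D$.
\end{theorem}
\begin{proof}
Let $\Omega$ be as in Lemma \ref{Continuation}. By symmetry it suffices to show that $\Omega=\widetilde D$. Otherwise, since $\widetilde D$ is connected, there is a point $x^*\in\widetilde D\cap\partial\Omega$. The boundary of a component of the open set $D\cap\widetilde D$ does not meet that set, so $x^*\in\partial D$.

Choose an open neighborhood $U$ of $x^*$ such that $\overline U\subset\widetilde D$ and $D\cap U$ is connected. This is possible because $\partial D$ is locally a graph. The connected set $D\cap U\subset D\cap\widetilde D$ meets $\Omega$, so it lies in $\Omega$. By Lemma \ref{Continuation}, $E^s(x,y,p)=\widetilde E^s(x,y,p)$ for $x,y\in D\cap U$. For $p\ne0$ the left side is unbounded by Lemma \ref{Blowup}, whereas the right side is bounded by \eqref{Bounded} applied to $\overline U\subset\widetilde D$. This is a contradiction.
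\end{proof}

\begin{remark}
The uniqueness theorem in \cite[Section 4]{ZM} assumes that, in $M$ near $\partial D$, the eigenvalues of both $A$ and $N$ are uniformly below $1$, or that those of both are uniformly above $1$. By continuity, either condition makes $N-I$ definite on $\partial D$. Thus Theorem \ref{Main} contains that theorem. It also admits $A=I$, $N=2I$, the coefficients in the numerical examples of \cite{ZM}.
\end{remark}

\begin{remark}
The choice of normalization matters. In the arXiv version of \cite{ZM}, the dipole is divided by a norm containing its $H^1(M)$ norm, which has order $t^{-5/2}$, and the quotient is shown to tend to zero in $H(\curl)$. Since $\|G(\cdot,y_t)p\|_X=O(t^{-3/2})$, this convergence holds regardless of the data. So the last step, as written there, does not give a contradiction. Theorem \ref{Main} confirms that the statement is correct.
\end{remark}

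\section{The linear sampling method}\label{LSM}
This section is independent of Sections \ref{HalfSpace} and \ref{Uniqueness}. Let $L_t^2(\Sigma)$ be the space of square integrable tangential fields on $\Sigma$. Define the operators $S:L_t^2(\Sigma)\to X$ and $B:X\to L_t^2(\Sigma)$ by
\[
Sg=\int_\Sigma G(\cdot,y)g(y)\,ds(y),\qquad Bf=(\nu\times Kf)|_\Sigma.
\]
Both are bounded, the second by \eqref{Interior}. By linearity, the near field operator is
\[
\mathcal Ng:=\int_\Sigma\nu\times E^s(\cdot,y,g(y))\,ds(y)=BSg.
\]
In \cite[Section 5]{ZM} the exterior transmission problem is assumed to be well-posed at the wave number $k$. We need only the following part of that hypothesis.

\begin{assum}\label{ETP}
For every field $\gamma$ that is smooth near $\overline D$, there are radiating fields $w,v$, lying in $H(\curl,B_r\setminus\overline D)$ for all $r\ge R$, such that
\begin{gather*}
\curl(A\curl w)=k^2Nw,\qquad\curl^2v=k^2v\qquad\mbox{in }\R^3\setminus\overline D,\\
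\nu\times(w-v)=\nu\times\gamma,\qquad
\nu\times(A\curl w-\curl v)=\nu\times\curl\gamma\qquad\mbox{on }\partial D.
\end{gather*}
\end{assum}

\subsection{A denseness result}
We recall the free-space solution formula \cite{CK,KH}. The volume potential $Va=\int\Phi(\cdot,y)a(y)\,dy$ is continuous from $L^2(B_R)$ to $H^2_{loc}(\R^3)$ and satisfies $(\Delta+k^2)Va=-a$. For $a,b\in L^2(B_R)^3$, extended by zero, the system
\begin{equation}\label{FreeSystem}
\curl e=m+b,\qquad\curl m=k^2(e+a)\qquad\mbox{in }\R^3
\end{equation}
has exactly one solution $e,m\in H_{loc}(\curl,\R^3)$ with $e$ radiating, namely
\begin{equation}\label{FreeSolution}
e=(k^2+\nabla\mdiv)Va+\curl Vb,\qquad m=k^2\curl Va+(k^2+\nabla\mdiv)Vb.
\end{equation}
The next lemma is proved by the usual duality argument for Runge approximation.

\begin{lemma}\label{Dense}
Let $v$ be a radiating free field in $\R^3\setminus\overline D$ that belongs to $H(\curl,B_R\setminus\overline D)$. Then $v|_M$ lies in the closure of the range of $S$.
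\end{lemma}
\begin{proof}
Let $\ell$ be a bounded linear functional on $X$ that vanishes on the range of $S$. We must show that $\ell(v)=0$. By \eqref{Fell}, $\int_\Sigma F_\ell\cdot g\,ds=0$ for all tangential $g$. Hence $F_\ell=0$ in $D$ by \eqref{UC}.

For $a,b\in C_0^\infty(D)^3$, the field $e$ in \eqref{FreeSolution} equals $(k^2+\nabla\mdiv)Vj$ with $j=a+k^{-2}\curl b$. On $M$ this is $-ik\int_DG(\cdot,y)j(y)\,dy$, so $\ell(e)=-ik\int_DF_\ell\cdot j\,dy=0$. By continuity, $\ell(e)=0$ for all $a,b\in L^2(D)^3$.

Finally, use the trace theorem for $H(\curl)$ to extend $v$ and $\curl v$ to fields $e,m\in H_{loc}(\curl,\R^3)$. These solve \eqref{FreeSystem} with $a=k^{-2}\curl m-e$ and $b=\curl e-m$, which vanish outside $D$. Thus $\ell(v)=\ell(e)=0$.
\end{proof}

\subsection{Main result on the linear sampling method}
Fix $h\in\R^3\setminus\{0\}$. For $z\notin\overline C$ put $\varphi_z=(\nu\times G(\cdot,z)h)|_\Sigma$.

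\begin{theorem}\label{Sampling}
Suppose that $k^2$ is not a Maxwell eigenvalue for $C$ and that Assumption \ref{ETP} holds. For every $z\in\R^3\setminus\overline C$ and $\epsilon>0$ there is $g_z^\epsilon\in L_t^2(\Sigma)$ with
\begin{equation}\label{Approx}
\|\mathcal Ng_z^\epsilon-\varphi_z\|_{L_t^2(\Sigma)}<\epsilon.
\end{equation}
Moreover:
\begin{enumerate}
\item If $z\in\R^3\setminus\overline D$, then $g_z^\epsilon$ can be chosen so that $\|Sg_z^\epsilon\|_X$ stays bounded as $\epsilon\to0$.
\item If $z\in D\setminus\overline C$, then every choice satisfying \eqref{Approx} has $\|Sg_z^\epsilon\|_X\to\infty$ as $\epsilon\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{Step 1.} Let $z\notin\overline D$, and take $w,v$ from Assumption \ref{ETP} with $\gamma=G(\cdot,z)h$. By the two transmission conditions, the field equal to $\gamma$ in $D$ and to $w-v$ outside $D$ solves \eqref{Direct}--\eqref{Radiation} with $f=v|_M$. Hence $Bv=\varphi_z$. Lemma \ref{Dense} gives $g_n$ with $Sg_n\to v$ in $X$, and then $\mathcal Ng_n\to\varphi_z$. This proves \eqref{Approx} for such $z$, together with assertion 1.

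\textit{Step 2.} Let $g$ be orthogonal to the range of $\mathcal N$. The function $z\mapsto(\varphi_z,g)_{L_t^2(\Sigma)}$ is real analytic in the connected set $\R^3\setminus\overline C$. It vanishes outside $\overline D$ by Step 1, so it vanishes identically. This proves \eqref{Approx} for every $z\notin\overline C$.

\textit{Step 3.} Let $z\in D\setminus\overline C$, and suppose that $Sg_z^\epsilon$ is bounded along a sequence $\epsilon\to0$. A subsequence converges weakly to some $f\in X$, and \eqref{Approx} gives $Bf=\varphi_z$. By \eqref{UC}, $Kf=G(\cdot,z)h$ in $D\setminus\{z\}$. The left side is bounded near $z$ and the right side is not. This contradiction proves assertion 2.
\end{proof}

\section{Summary}\label{Summary}
The data continue analytically through the cavity and blow up at each boundary point where the permittivity has a definite jump. This determines the cavity. The blow-up follows from the estimate for the direct problem, one weak limit and the identities \eqref{Plus}--\eqref{Minus}. The permeability drops out when the divergence of the equation is taken, which is why no contrast is required of it. The exterior transmission problem enters only as a hypothesis of the sampling theorem.

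\section{Appendix}\label{Appendix}
We use the following theorem of Ball, Capdeboscq and Tsering Xiao \cite[Theorem 1]{BCT}.

\medskip
{\it Let $\varepsilon$ and $\mu$ equal $I$ outside the closure of a finite union of disjoint bounded domains of class $C^0$. Suppose that on each of these domains they agree with real symmetric, uniformly positive definite matrices of class $W^{1,\infty}(\R^3)$. If $E,H\in H_{loc}(\curl,\R^3)$ satisfy $\curl E=ik\mu H$, $\curl H=-ik\varepsilon E$ and the Silver--M\"uller radiation condition, then $E=H=0$.}
\medskip

For existence we use the known volume integral equation method; see \cite{Ki,CDS}.

\medskip
{\bf Proof of Lemma \ref{Forward}}:
\begin{proof}
Uniqueness follows from the quoted theorem, applied to the components of $M$ with $\varepsilon=N$, $\mu=A^{-1}$, $E=u$ and $H=(ik)^{-1}A\curl u$. To get the required extensions of $N$ and $A^{-1}$, take symmetric Lipschitz extensions from $\overline M$ and join them to $I$ by a cutoff near $\overline M$.

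For existence, regard $Y=L^2(B_R)^6$ as a subspace of $L^2(\R^3)^6$. Let $T:Y\to Y$ send $(a,b)$ to the restriction of the pair $(e,m)$ in \eqref{FreeSolution}. Put $Z=\operatorname{diag}(N-I,A^{-1}-I)$, and let $W^i=(f,\curl f)$, extended by zero. Suppose that $W\in Y$ solves
\begin{equation}\label{VIE}
(I-TZ)W=TZW^i.
\end{equation}
With $(a,b)=Z(W+W^i)$, the pair \eqref{FreeSolution} extends $W$ to $\R^3$, and \eqref{FreeSystem} becomes
\[
m=A\curl e+(A-I)\curl f,\qquad\curl m=k^2\big(Ne+(N-I)f\big).
\]
So $e$ solves \eqref{Direct}--\eqref{Radiation}, and $\|e\|_{H(\curl,B_R)}\le c(\|W\|_Y+\|f\|_X)$. Taking $f=0$ and using uniqueness, we see that $I-TZ$ is injective. It remains to show that it is Fredholm of index zero, for then \eqref{VIE} has a solution with $\|W\|_Y\le c\|f\|_X$.

Let $\Phi_0$ and $V_0$ denote $\Phi$ and $V$ for $k=0$. Then $P=-\nabla\mdiv V_0$ is the orthogonal projection of $L^2(\R^3)^3$ onto the curl-free fields. Let it act on both members of a pair, and put $P_R=1_{B_R}P|_Y$. The operator $T+P_R$ is compact, because its kernel is built from the weakly singular kernels $\Phi$, $\nabla\Phi$ and $\nabla\nabla^\top(\Phi-\Phi_0)$.

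With respect to $\operatorname{ran}P\oplus\ker P$, the operator $I+PZ$ is block triangular with diagonal blocks $P(I+Z)P$ and $I$. The first is coercive on $\operatorname{ran}P$, so $I+PZ$ is invertible on $L^2(\R^3)^6$. Since $Z$ vanishes outside $B_R$, the same operator is block triangular with respect to $Y\oplus Y^\perp$, with diagonal blocks $I+P_RZ$ and $I$. Hence $I+P_RZ$ is invertible on $Y$, and
\[
I-TZ=(I+P_RZ)-(T+P_R)Z
\]
is Fredholm of index zero.
\end{proof}

\end{document}
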